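\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bT}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bP}{\mathbf P}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\CycLoc}{\mathrm{CycLoc}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\cy}{\mathrm{cy}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\sd}{\mathrm{sd}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
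\numberwithin{equation}{section}

\begin{document}

\title{Cyclotomic Thom spectra and the free loop space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg, Cohen and Schlichtkrull identified the topological Hochschild homology of the Thom spectrum of a loop map $f\colon X\to BF$ with a Thom spectrum over the free loop space $L(BX)$. We strengthen this to a multiplicative equivalence of cyclotomic spectra, valid for loop maps to the Picard space of any $E_\infty$ ring spectrum. For complex vector bundles we give a closed formula for the Frobenius, and we show that the Thom spectrum of a 2-fold loop map to $BU$ is a cyclotomic quotient of its own topological Hochschild homology. As an application we calculate all the $p$-adic homotopy groups of $\TC(MU)_{hSU}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $BF$ be the classifying space for stable spherical fibrations. The Thom spectrum $T(f)$ of a loop map $f\colon X\to BF$ is an associative ring spectrum, and Blumberg, Cohen and Schlichtkrull \cite[Theorem 1]{BCS} found an equivalence
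\begin{equation}\label{eq:BCS}
\THH(T(f))\simeq T(L^\eta(Bf))
\end{equation}
in which the right hand side is a Thom spectrum over the free loop space $L(BX)$. This is a statement about spectra. Topological cyclic homology, and through it algebraic K-theory, depends on the cyclotomic structure of the left hand side. In the formulation of \cite{NS} this consists of an action of the circle group $\bT$ and equivariant Frobenius maps $\varphi_p\colon \THH\to\THH^{tC_p}$, one for each prime $p$. In this paper we construct such a structure on the right hand side of (\ref{eq:BCS}) and prove that the two sides agree.

The statement requires some notation. The circle acts on a free loop space $L(B)$ by rotation, and the formula $\psi_p(\gamma)(z)=\gamma(z^p)$ defines an equivariant map $\psi_p\colon L(B)\to L(B)^{hC_p}$. Here and below we identify $\bT/C_p$ with $\bT$. Let $\xi$ be an equivariant local system of spectra on $L(B)$. A \emph{cyclotomic structure} on $\xi$ consists of maps
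\begin{equation}\label{eq:fiberwise}
\varphi_p\colon \xi_\gamma\longrightarrow(\xi_{\psi_p\gamma})^{tC_p}
\end{equation}
that are natural in $\gamma$ and equivariant. It makes the Thom spectrum $\colim\xi$ a cyclotomic spectrum, with Frobenius
\[
\colim_\gamma\xi_\gamma\longrightarrow\colim_\gamma\,(\xi_{\psi_p\gamma})^{tC_p}
\longrightarrow\bigl(\colim_\gamma\xi_\gamma\bigr)^{tC_p}.
\]

Let $R$ be an $E_\infty$ ring spectrum and $\Pic(R)$ the space of invertible $R$-modules. For the sphere spectrum $S$, the unit component of $\Pic(S)$ is $BF$. The space $L(B\Pic(R))$ is the free $E_\infty$ space with $\bT$-action on the space $\Pic(R)$ of based loops. Base change along $R\to\THH(R)$ therefore extends uniquely to an equivariant $E_\infty$ map
\[
h\colon L(B\Pic(R))\longrightarrow\Pic(\THH(R)).
\]
We write $\xi_R$ for the local system classified by $h$, and for a loop map $f\colon X\to\Pic(R)$ we put
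\[
L^\eta(Bf)=h\circ L(Bf).
\]
When $R=S$, the map $h$ is the identity on based loops and the Hopf map $\eta$ on constant loops \cite[Proposition 7.3]{Sch}, so this is the map in (\ref{eq:BCS}). If we view an invertible $R$-module $M$ as a based loop, there is a canonical map $M\to(\xi_R)_M$. The product of its $p$ rotates is a $C_p$-map out of $M^{\wedge p}$, and with the Tate diagonal we obtain
\begin{equation}\label{eq:based}
M\longrightarrow (M^{\wedge p})^{tC_p}\longrightarrow\bigl((\xi_R)_{\psi_pM}\bigr)^{tC_p}.
\end{equation}
We can now state our main result.

\begin{maintheorem}\label{thm:main}
The local system $\xi_R$ has a unique multiplicative cyclotomic structure extending the maps (\ref{eq:based}). For every loop map $f\colon X\to\Pic(R)$ there is a natural equivalence of cyclotomic spectra
\[
\THH(T(f))\simeq T(L^\eta(Bf)),
\]
where the structure on the right is pulled back from $\xi_R$. If $f$ is an $n$-fold loop map, $2\leq n\leq\infty$, this is an equivalence of $E_{n-1}$ algebras in cyclotomic spectra.
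\end{maintheorem}

There are no connectivity or finiteness hypotheses, and $\THH$ is taken over the sphere for every $R$. When $T(f)$ is connective, the theorem determines the genuine fixed point spectra $\THH(T(f))^{C_m}$ and $\TC(T(f))$ in terms of $L(BX)$, by \cite[Theorem 1.4]{NS}. For $R=S$ and $f$ constant it reduces to the description of the cyclotomic spectrum $\Sigma^\infty L(BX)_+$ by B\"okstedt, Hsiang and Madsen \cite{BHM}. In that case $\varphi_p$ lifts to the homotopy fixed points. For $MU$ it has no such lift at any prime (Proposition \ref{prop:nolift}), so the Tate construction in (\ref{eq:fiberwise}) cannot be avoided.

The equivalence (\ref{eq:BCS}) has been extended to Hochschild homology relative to $R$ in \cite{BSS}, to presentably symmetric monoidal $\infty$-categories in \cite{CCRY}, to factorization homology in \cite{Klang}, and to spectra with an action of a finite group in \cite{HHKWZ} and \cite{CGKW}. Thom spectra over variants of the cyclic bar construction are studied in \cite{RSS}, where the cyclotomic structure is obtained by a separate method, and Rognes \cite{RogCircle} has calculated the effect of the circle action on $\pi_*\THH(MU)$. That (\ref{eq:BCS}) can be made compatible with the circle action alone is implicit in its original proof. As far as we know, the Frobenius maps have not previously been described on the free loop space for a general $f$.

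For complex vector bundles the structure has a closed form. Let $\lambda$ be the standard character of $\bT$ and put
\[
W_p=1\oplus\lambda\oplus\dots\oplus\lambda^{p-1}.
\]
We write $p^*$ for the restriction of a $\bT$-action along $z\mapsto z^p$, so that $\psi_p$ is an equivariant map $p^*L(B)\to L(B)$. The identity of $\Z\times BU$ extends to an invariant $E_\infty$ map $L(U)\to\Z\times BU$, which we also call $h$. Given a loop map $f\colon X\to\Z\times BU$, the composite $h\circ L(Bf)$ classifies a virtual bundle $\zeta$ on $L(BX)_{h\bT}$, and $L^\eta(Bf)$ classifies its sphere bundle $S^\zeta$.

\begin{maintheorem}\label{thm:complex}
For a loop map $f\colon X\to\Z\times BU$ there are natural isomorphisms
\[
\psi_p^*\zeta\cong p^*\zeta\otimes W_p,
\]
under which the Frobenius maps of $S^\zeta$ are induced by the inclusion of the trivial summand of $W_p$. The constant loops define a cyclotomic map
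$\Sigma^\infty BX_+\to\THH(T(f))$, where the source has the trivial cyclotomic structure.
\end{maintheorem}

For a virtual bundle the inclusion induces a map only after the Tate construction has been applied; see Proposition \ref{prop:J}. The last statement is a counterpart of the fact that $BO\to BF\to\Omega^\infty K(S)$ factors through the units of the sphere \cite{BW}, \cite{RogHW}. It leads to a cyclotomic form of the splitting $\THH(T(f))\simeq T(f)\wedge BX_+$ from \cite{BCS}.

\begin{maintheorem}\label{thm:twofold}
If $f\colon X\to BU$ is a 2-fold loop map, then the loop space $BX$ acts on the cyclotomic spectrum $\THH(T(f))$, and the composite
\[
T(f)\longrightarrow\THH(T(f))\longrightarrow\THH(T(f))_{hBX}
\]
is an equivalence. Thus $T(f)$ is itself a cyclotomic spectrum, and after $p$-completion there is a fiber sequence
\[
\TC(T(f))_{hBX}\longrightarrow T(f)^{h\bT}\xrightarrow{\ \varphi_p-\can\ }T(f)^{t\bT}.
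\]
\end{maintheorem}

We do not claim the existence of a cyclotomic structure on $MU$ itself as new. Structures of this kind on equivariant forms of $MU$ are studied by Blumberg, Mandell and Yuan \cite{BMY}. The orientation $MU\to (MU^{t\bT})^\wedge_p$ defined by $W_p$ is a version of the sharp construction of \cite{AFG}, which was made $E_\infty$ by Carmeli and Luecke \cite{CL}.

\subsection*{The complex cobordism spectra}
The two right hand terms in Theorem \ref{thm:twofold} no longer involve $\THH$, and this makes complete calculations possible. The following applies to $MU$, $MSU$, $MSp$ and Ravenel's spectra $X(n)$.

\begin{theorem}\label{thm:homology}
Let $f\colon X\to BU$ be a 2-fold loop map with $X$ connected. Suppose that the ring $H_*(X;\F_p)$ is of finite type, is concentrated in even degrees, and has no nonzero nilpotent elements. Then there is an isomorphism of graded vector spaces
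\[
H_*(\TC(T(f))_{hBX};\F_p)\cong\F_p\oplus\Sigma^{-1}\F_p\oplus\Sigma H_*(X\times\C P^\infty;\F_p).
\]
\end{theorem}

For $MU$ we also obtain the homotopy groups. Let $r(n)$ be the total number of partitions of the integers $0,\dots,n-1$, so that $r(n)=1,2,4,7,12,\dots$. Let $A_n$ be the $p$-primary part of $\Ext^{1,2n}_{MU_*MU}(MU_*,MU_*)$. This is a finite cyclic group. For $p$ odd it has order $p^{1+v_p(n)}$ if $p-1$ divides $n$ and is zero otherwise \cite[Theorem 5.2.6]{Rav}.

\begin{theorem}\label{thm:MU}
For every prime $p$,
\[
\pi_i\bigl(\TC(MU)_{hSU}\bigr)^\wedge_p\cong
\begin{cases}
\Z_p,& i=-1,0,\\
\Z_p^{r(n)}\oplus A_n,& i=2n-1>0,\\
0,&\text{otherwise.}
\end{cases}
\]
\end{theorem}

We do not determine the groups $\pi_*\TC(MU)$ themselves. Theorem \ref{thm:MU} gives the abutment of the homotopy orbit spectral sequence in which they are the coefficients.

\subsection*{The Eilenberg-Mac Lane spectra}
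By theorems of Mahowald and Hopkins, $H\F_p$ is the Thom spectrum of a 2-fold loop map on $\Omega^2S^3$, with $R$ the $p$-adic sphere when $p$ is odd. Theorem \ref{thm:main} thus describes the cyclotomic spectrum $\THH(H\F_p)$ in terms of $L(\Omega S^3)$. The conclusion of Theorem \ref{thm:twofold} fails for these spectra (Proposition \ref{prop:EM}). For $p=2$ the loop map factors through $BO$, so that theorem does not extend to real vector bundles.

\subsection*{The strategy for analyzing the Frobenius}
As in \cite{BCS}, we map the cyclic bar construction of $X$ to that of a commutative object. The Frobenius is not induced by a map of spaces over $BF$, so we carry out the construction in the larger category of spaces equipped with a local system of spectra. This category has a fiberwise Tate diagonal, and the method of \cite{NS} gives every cyclic bar construction in it a Frobenius. The pair $(X,f)$ is an algebra that maps both to the ring spectrum $T(f)$ over a point and to the tautological system on $\Pic(R)$. On cyclic bar constructions the first map is a colimit and the second is a pullback. Since the tautological system is commutative, its Frobenius is determined by a universal property, as for $E_\infty$ ring spectra in \cite[Section IV.2]{NS}. This property also lets us recognize the formula in Theorem \ref{thm:complex}.

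\subsection*{Organization of the paper}
Section \ref{sec:functors} sets up cyclotomic local systems and their Thom spectra. We prove Theorem \ref{thm:main} in Section \ref{sec:main}, and Theorems \ref{thm:complex} and \ref{thm:twofold} in Section \ref{sec:complex}. The calculations are in Section \ref{sec:calc}.

\section{Cyclotomic Thom spectrum functors}\label{sec:functors}

We work with $\infty$-categories as in \cite{HA} and \cite{NS}. In particular all limits, colimits and group actions are homotopical. For Thom spectra as colimits of local systems and for their multiplicative structure we refer to \cite{ABG}.

\subsection{Local systems of spectra}
For an $\infty$-category $\mathcal D$, let $\Loc(\mathcal D)$ be the $\infty$-category of pairs $(Z,E)$, where $Z$ is a space and $E\colon Z\to\mathcal D$ is a functor. A morphism $(Z,E)\to(Z',E')$ consists of a map $g\colon Z\to Z'$ and a transformation $E\to g^*E'$. It is \emph{cartesian} if this transformation is an equivalence. When $v$ is cartesian, a composite $v\circ w$ is cartesian if and only if $w$ is. If $\mathcal D$ is symmetric monoidal, then so is $\Loc(\mathcal D)$ under the external product $\boxtimes$. The construction carries lax symmetric monoidal functors and transformations to functors and transformations of the same kind.

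We write $\Loc=\Loc(\Sp)$ and regard spectra as local systems over a point. The inclusion $\Sp\to\Loc$ has the symmetric monoidal left adjoint
\[
T(Z,E)=\colim_Z E.
\]
The colimit of a diagram $(Z_i,E_i)$ in $\Loc$ has base $Z=\colim Z_i$, and its local system is the colimit of the left Kan extensions of the $E_i$ to $Z$. Hence its fiber at $z$ is
\begin{equation}\label{eq:colimit}
\colim_i T(Z_i\times_Z\{z\},E_i).
\end{equation}
The product $\boxtimes$ preserves colimits in each variable. Limits in $\Loc$ are formed by taking the limit of the bases and then the limit of the fibers.

\subsection{The fiberwise Tate construction}
There is a symmetric monoidal functor $\Loc(\Sp^{BC_p})\to\Loc^{BC_p}$ which gives the base the trivial action. Its right adjoint restricts an equivariant system on $Z$ to $Z^{hC_p}$, and is lax symmetric monoidal. Composing the right adjoint with the Tate construction on fibers, we get a lax symmetric monoidal functor
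\[
t_p\colon\Loc^{BC_p}\to\Loc,\qquad t_p(Z,E)=\bigl(Z^{hC_p},\ z\mapsto (E_z)^{tC_p}\bigr).
\]
The group $BC_p$ acts on itself by translation. The adjunction is equivariant for this action, and the lax symmetric monoidal functor $(-)^{tC_p}$ is invariant \cite[Section I.3]{NS}. So $t_p$ is $BC_p$-invariant, and it takes objects with $\bT$-action to objects with $\bT/C_p$-action. It preserves cartesian maps.

The diagonal identifies $Z$ with $(Z^p)^{hC_p}$. Applying $\Loc(-)$ to the Tate diagonal of spectra \cite[Section III.1]{NS} therefore gives a lax symmetric monoidal transformation
\[
\delta_p\colon (Z,E)\longrightarrow\bigl(Z,\ z\mapsto(E_z^{\wedge p})^{tC_p}\bigr)\simeq t_p\bigl((Z,E)^{\boxtimes p}\bigr).
\]

\begin{definition}
A \emph{Frobenius space} is a space $Z$ with $\bT$-action and equivariant maps $\psi_p\colon Z\to Z^{hC_p}$ for all primes $p$. A \emph{cyclotomic local system} is an object $A$ of $\Loc$ with $\bT$-action and equivariant maps $\varphi_p\colon A\to t_pA$ for all primes $p$.
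\end{definition}

Cyclotomic local systems form a symmetric monoidal $\infty$-category $\CycLoc$, defined as a lax equalizer as in \cite[Sections II.1 and IV.2]{NS}. Its objects over a point are the cyclotomic spectra. The base of any object is a Frobenius space, and the remaining part of $\varphi_p$ is a family of maps as in (\ref{eq:fiberwise}). We call the structure \emph{multiplicative} if it is that of a commutative algebra in $\CycLoc$.

Since $t_p$ preserves cartesian maps, a cyclotomic local system can be pulled back along a map of Frobenius spaces. A map in $\CycLoc$ which is cartesian in $\Loc$ identifies its source with the pullback of its target. The same holds for algebras, because $\boxtimes$ preserves cartesian maps.

For $A$ in $\CycLoc$, the unit $A\to T(A)$ gives a map $A\to t_pA\to T(A)^{tC_p}$, which factors uniquely through $T(A)$. This is the Frobenius on the Thom spectrum described in the introduction. With this structure $T$ is a symmetric monoidal left adjoint to the inclusion of cyclotomic spectra in $\CycLoc$.

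\subsection{The cyclic bar construction}
For an algebra $A$ in $\Loc$, let $B^{\cy}(A)$ be the realization of the cyclic object $[q]\mapsto A^{\boxtimes(q+1)}$. The zero-simplices of the $p$-fold subdivision give a $C_p$-map $j\colon A^{\boxtimes p}\to B^{\cy}(A)$. Nonequivariantly $j$ is homotopic to the multiplication followed by the inclusion of $A$.

\begin{proposition}\label{prop:Bcy}
The cyclic bar construction lifts to a symmetric monoidal functor from algebras in $\Loc$ to $\CycLoc$, with the following properties.
\begin{enumerate}
\item[(i)] On ring spectra it is $\THH$ with its usual cyclotomic structure.
\item[(ii)] If the base $X$ of $A$ is grouplike, then the base of $B^{\cy}(A)$ is the Frobenius space $L(BX)$, and $A\to B^{\cy}(A)$ covers the inclusion of the based loops.
\item[(iii)] The restriction of $\varphi_p$ to $A$ is $t_p(j)\circ\delta_p$.
\end{enumerate}
These identifications are natural and compatible with the monoidal structures.
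\end{proposition}

\begin{proof}
The construction for ring spectra in \cite[Sections III.2, III.3 and IV.2]{NS} uses only the properties of $t_p$ and $\delta_p$ established above. We go through its steps.

Let $\mathcal F=\mathrm{Free}_{C_p}\times_{\mathrm{Fin}}\Loc^\otimes_{\mathrm{act}}$ be the symmetric monoidal $\infty$-category of finite free $C_p$-sets $I$ whose orbits are labeled by objects of $\Loc$. There are two $BC_p$-invariant functors $\mathcal F\to\Loc$. The first takes the product of the labels over $I/C_p$ and is symmetric monoidal. The second takes their product over $I$ and applies $t_p$, and is lax symmetric monoidal \cite[Proposition III.3.6]{NS}. By \cite[Lemma III.3.7]{NS}, an invariant lax symmetric monoidal transformation from the first to the second is the same as a lax symmetric monoidal transformation between their restrictions to $I=C_p$. Both cited results hold for arbitrary symmetric monoidal $\infty$-categories. Thus $\delta_p$ determines such a transformation.

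Let $\Lambda_p$ be the $p$-fold cyclic category, so that $\Lambda=\Lambda_p/BC_p$. An algebra $A$ gives a $BC_p$-equivariant functor $\Lambda_p^{\mathrm{op}}\to\mathcal F$, which takes $[q]$ to $q+1$ orbits labeled by $A$. Restricting the transformation along it, we get a map of cyclic objects
$B^{\cy}_\bullet(A)\to t_p(\sd_pB^{\cy}_\bullet(A))$. The Frobenius is its realization, followed by the canonical equivariant map
\[
|t_p(\sd_pB^{\cy}_\bullet(A))|\longrightarrow t_p|\sd_pB^{\cy}_\bullet(A)|\simeq t_pB^{\cy}(A).
\]
Each step is lax symmetric monoidal in $A$. The resulting functor is symmetric monoidal since $\boxtimes$ commutes with realization. Restriction to zero-simplices gives (iii).

The inclusion of spectra in $\Loc$ and the projection from $\Loc$ to spaces are symmetric monoidal and preserve realizations. They are compatible with $t_p$ and $\delta_p$, where for spaces we use $(-)^{hC_p}$ and the diagonal. This proves (i) and identifies the base with the Frobenius space $B^{\cy}(X)$. For grouplike $X$ the latter is naturally equivalent to $L(BX)$ by \cite[Proposition IV.3.2]{NS}. The equivalence is symmetric monoidal because the monoidal structures involved are cartesian.
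\end{proof}

For commutative algebras $\boxtimes$ is the coproduct. If $A$ is commutative, $B^{\cy}(A)$ is therefore the tensor $\bT\otimes A$, the free commutative algebra with $\bT$-action on $A$; compare \cite[Proposition IV.2.2]{NS}. Likewise $A^{\boxtimes p}$ is the free commutative algebra with $C_p$-action. For an algebra map $g$ from $A$ to a commutative algebra with $C_p$-action, we write $g^{(p)}$ for its equivariant extension to $A^{\boxtimes p}$.

\begin{lemma}\label{lem:universal}
Let $A$ be a commutative algebra in $\Loc$ and $D$ a commutative algebra in $\CycLoc$. A map $B^{\cy}(A)\to D$ of commutative algebras in $\CycLoc$ is the same as a map $g\colon A\to D$ of commutative algebras in $\Loc$, together with homotopies of commutative algebra maps
\[
\varphi_p\circ g\simeq t_p(g^{(p)})\circ\delta_p
\]
for all primes $p$.
\end{lemma}

\begin{proof}
By the definition of a lax equalizer, such a map consists of an equivariant algebra map $G$ and homotopies $\varphi_pG\simeq t_p(G)\varphi_p$ of equivariant algebra maps. Since $B^{\cy}(A)$ is free, these data are equivalent to their restrictions to $A$. Now apply Proposition \ref{prop:Bcy}(iii).
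\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The universal local system}
Let $\bP_R$ be the tautological local system on $\Pic(R)$, whose fiber at $M$ is the underlying spectrum of $M$. It is a commutative algebra in $\Loc$, and base change makes it a functor of $R$. The map $\bP_R\to\bP_{\THH(R)}$ extends to an equivariant algebra map
\begin{equation}\label{eq:assembly}
B^{\cy}(\bP_R)=\bT\otimes\bP_R\longrightarrow\bP_{\bT\otimes R}=\bP_{\THH(R)},
\end{equation}
which covers $h$. For a loop map $f\colon X\to\Pic(R)$ we write $(X,f)$ for the pullback of $\bP_R$ along $f$. This is an algebra in $\Loc$, and $T(X,f)$ is the ring spectrum $T(f)$.

\begin{proposition}\label{prop:cartesian}
The composite $B^{\cy}(X,f)\to B^{\cy}(\bP_R)\to\bP_{\THH(R)}$ is cartesian.
\end{proposition}

\begin{proof}
Put $R_q=R^{\wedge(q+1)}$ and $R'=|R_\bullet|=\THH(R)$. The map (\ref{eq:assembly}) is induced by the simplicial map
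\[
\bP_R^{\boxtimes(q+1)}\longrightarrow\bP_{R_q}\longrightarrow\bP_{R'}.
\]
The first arrow takes $(M_0,\dots,M_q)$ to $M_0\wedge\dots\wedge M_q$ and is cartesian. Hence $B^{\cy}_\bullet(X,f)$ is classified by a simplicial map $X^{\bullet+1}\to\Pic(R_\bullet)$.

Fix a point $z$ of $B^{\cy}(X)$ and let $N$ be its image in $\Pic(R')$. Let $F_q$ be the fiber of $X^{q+1}\to B^{\cy}(X)$ over $z$. Colimits of spaces commute with pullback, so $|F_\bullet|$ is contractible. By (\ref{eq:colimit}), the fiber of $B^{\cy}(X,f)$ at $z$ is $|N_\bullet|$, where $N_q$ is the Thom $R_q$-module of $F_q\to\Pic(R_q)$. The map on fibers that we have to examine factors as
\[
|N_\bullet|\longrightarrow|N_\bullet\wedge_{R_\bullet}R'|\longrightarrow N.
\]
Relative smash products commute with simultaneous realization in all three variables. The middle term is therefore $|N_\bullet|\wedge_{R'}R'$, and the first map is an equivalence. On the other hand, $N_q\wedge_{R_q}R'$ is the Thom spectrum of $F_q\to\{z\}\to\Pic(R')$, which is $(F_q)_+\wedge N$. The second map is thus the equivalence $|F_\bullet|_+\wedge N\to N$.
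\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Applied to the identity of $\Pic(R)$, Proposition \ref{prop:cartesian} identifies $B^{\cy}(\bP_R)$ with $(L(B\Pic(R)),\xi_R)$ as a commutative algebra with $\bT$-action. By Proposition \ref{prop:Bcy} this gives $\xi_R$ a multiplicative cyclotomic structure over the maps $\psi_p$. Its restriction to $\bP_R$ is $t_p(j)\circ\delta_p$, which on fibers is (\ref{eq:based}).

Since $B^{\cy}(\bP_R)$ is free on $\bP_R$, the space of equivariant algebra maps extending $t_p(j)\circ\delta_p$ is contractible. So is the corresponding space for the bases, and hence so is the space of extensions lying over $\psi_p$. This is the asserted uniqueness.

Now consider the algebra maps $T(f)\leftarrow(X,f)\rightarrow\bP_R$. They induce maps
\[
\THH(T(f))\longleftarrow B^{\cy}(X,f)\longrightarrow B^{\cy}(\bP_R)
\]
in $\CycLoc$. The right hand map covers $L(Bf)$, and it is cartesian by Proposition \ref{prop:cartesian} for $f$ and for the identity. So $B^{\cy}(X,f)$ is the cyclotomic local system $L(Bf)^*\xi_R$. The left hand map is then adjoint to a map of cyclotomic spectra
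\[
T(L^\eta(Bf))=T(B^{\cy}(X,f))\longrightarrow\THH(T(f)).
\]
This is an equivalence, because $T$ is symmetric monoidal and preserves realizations. The construction is natural in $f$.

If $f$ is an $n$-fold loop map, both maps out of $(X,f)$ are maps of $E_n$ algebras. By additivity \cite[Theorem 5.1.2.2]{HA} they are maps of $E_{n-1}$ algebras in the category of associative algebras. The functors $B^{\cy}$ and $T$ are symmetric monoidal, so the whole argument takes place among $E_{n-1}$ algebras.
\end{proof}

\subsection{Two obstructions}
The following observations, which are consequences of calculations in \cite{NS}, mark the limits of what can be asked of the Frobenius.

\begin{proposition}\label{prop:nolift}
Let $f\colon X\to BF$ be a loop map with a multiplicative Thom class $u\colon T(f)\to H\F_p$. If $\varphi_p$ lifts to a map of spectra $\THH(T(f))\to\THH(T(f))^{hC_p}$, then all Steenrod powers of positive degree (squares, if $p=2$) vanish on $u$.
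\end{proposition}

\begin{proof}
The composite
\[
T(f)\to\THH(T(f))\xrightarrow{\varphi_p}\THH(T(f))^{tC_p}\to\THH(H\F_p)^{tC_p}\to H\F_p^{tC_p}
\]
is $u$ followed by the Tate-valued Frobenius of $H\F_p$. The components of the latter are the Steenrod operations \cite[Theorem IV.1.15]{NS}. A lift makes the composite factor through $H\F_p^{hC_p}$, so its components of positive degree vanish.
\end{proof}

For $MU$ we have $P^1u\neq0$ at odd primes and $Sq^2u\neq0$ at the prime $2$.

\begin{proposition}\label{prop:EM}
There is no cyclotomic structure on $H\F_p$ for which the truncation $\THH(H\F_p)\to H\F_p$ is a cyclotomic map.
\end{proposition}

\begin{proof}
The Frobenius takes the generator $\mu$ of $\pi_2\THH(H\F_p)$ to a unit of the ring $\pi_*\THH(H\F_p)^{tC_p}$ \cite[Corollary IV.4.13]{NS}. This unit has nonzero image in $\pi_2H\F_p^{tC_p}$, whereas $\mu$ maps to zero in $\pi_2H\F_p$.
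\end{proof}

\section{Complex vector bundles}\label{sec:complex}

Let $\Vect$ be the topological groupoid of finite dimensional complex vector spaces, regarded as an $E_\infty$ space under direct sum. Its group completion is $K=\Omega^\infty ku=\Z\times BU$, and $BK=U$. The map $V\mapsto S^V$ extends to an $E_\infty$ map $J\colon K\to\Pic(S)$. We write $\bJ=(K,J)$ for the resulting commutative algebra in $\Loc$, and $\bJ_0$ for its pullback to $\Vect$.

\subsection{The Frobenius on the universal bundle}
For a commutative algebra $D=(Z,E)$ in $\Loc$, let $M(D)$ be the space of triples $(V,z,a)$ with $V\in K$, $z\in Z$ and $a\colon S^V\to E_z$. It is the total space of the lax symmetric monoidal functor $(V,z)\mapsto\Omega^\infty(S^{-V}\wedge E_z)$, and so it is an $E_\infty$ space over $K$.

\begin{lemma}\label{lem:extend}
Restriction from commutative algebra maps $\bJ\to D$ to commutative algebra maps $\bJ_0\to D$ is an inclusion of components. A map on $\bJ_0$ extends if the triple that it assigns to $V=\C$ is invertible in $\pi_0M(D)$.
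\end{lemma}

\begin{proof}
The two mapping spaces are the spaces of $E_\infty$ maps $K\to M(D)$ and $\Vect\to M(D)$ over $K$. The lemma follows from the universal property of group completion, since $\C$ generates $\pi_0\Vect$.
\end{proof}

\begin{proposition}\label{prop:J}
Give $\bJ$ the trivial $\bT$-action. It has a multiplicative cyclotomic structure for which $\psi_p(V)=V\otimes W_p$ and for which, when $V$ is a vector space,
\[
\varphi_p\colon S^V\longrightarrow(S^{V\otimes W_p})^{tC_p}
\]
is induced by the inclusion $V\subset V\otimes W_p$. The identity of $\bJ$ extends to a cartesian map $B^{\cy}(\bJ)\to\bJ$ of commutative algebras in $\CycLoc$, which covers $h\colon L(U)\to K$.
\end{proposition}

\begin{proof}
As the action is trivial, we must construct an algebra map from $\bJ$ to
\[
(t_p\bJ)^{h\bT}=\bigl(\Map(B\bT,K),\ \omega\mapsto((S^\omega)^{tC_p})^{h\bT}\bigr).
\]
On $\bJ_0$ we use $V\mapsto V\otimes W_p$ and the maps
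\[
S^V\longrightarrow(S^{V\otimes W_p})^{h\bT}\longrightarrow\bigl((S^{V\otimes W_p})^{tC_p}\bigr)^{h\bT}.
\]
This is an algebra map, since the inclusion $V\subset V\otimes W_p$ is symmetric monoidal in $V$. For $V=\C$ the displayed map is the Euler class of $\overline W=\lambda\oplus\dots\oplus\lambda^{p-1}$. The unit sphere of $\overline W$ is a finite free $C_p$-complex, so $S^{-\overline W}\to S^0$ becomes an equivalence after $(-)^{tC_p}$. The Euler class is therefore invertible, and Lemma \ref{lem:extend} extends the map to $\bJ$.

Choose an isomorphism $\theta_p$ from the restriction of $W_p$ to $C_p$ to the regular representation $\C^p$, taking the generator of the trivial summand to $(1,\dots,1)$. Tensoring with $V$ gives a symmetric monoidal isomorphism $V\otimes W_p\cong V^{\oplus p}$, under which the inclusion of $V$ is the diagonal. On suspension spectra of finite based spaces, the Tate diagonal agrees with the map induced by the space level diagonal. They agree as lax symmetric monoidal transformations, because $\Sigma^\infty$ is the unit for the Day convolution of reduced functors and so admits only one such transformation to $(\Sigma^\infty(-)^{\wedge p})^{tC_p}$; compare the proof of \cite[Lemma IV.3.1]{NS}.

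We have thus obtained a homotopy of algebra maps $\varphi_p\simeq t_p(\mathrm{id}^{(p)})\circ\delta_p$ on $\bJ_0$. It extends uniquely to $\bJ$ by Lemma \ref{lem:extend}, and Lemma \ref{lem:universal} gives the map $B^{\cy}(\bJ)\to\bJ$. Its composite with the cartesian map $\bJ\to\bP_S$ is cartesian by Proposition \ref{prop:cartesian}, so it is itself cartesian.
\end{proof}

\subsection{The constant loops}
We give $U$ the trivial Frobenius structure, so that the inclusion $U\to L(U)$ of the constant loops is a map of commutative monoids in Frobenius spaces.

\begin{proposition}\label{prop:constant}
The composite $U\to L(U)\xrightarrow{h}K$ is null homotopic as a map of commutative monoids in Frobenius spaces.
\end{proposition}

\begin{proof}
A Frobenius structure on an object $N$ with $\bT$-action can be written as a collection of equivariant maps $p^*N\to N$. In this form it makes sense for spectra and for $ku$-modules. Grouplike commutative monoids in Frobenius spaces are the same as connective Frobenius spectra.

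We first describe $h$ in these terms. For a connective spectrum $x$, the Frobenius spectra corresponding to $B^{\cy}(\Omega^\infty x)$ and $L(B\Omega^\infty x)$ are $\bT_+\wedge x$ and $F(\bT_+,\Sigma x)$. These functors of $x$ preserve colimits. Hence the equivalence between them, and the homotopy of Proposition \ref{prop:Bcy}(iii) in its adjoint form, are obtained from the case $x=S$ by smashing with $x$. In particular they are $ku$-linear for $x=ku$.

Give $ku$ the trivial action, with $\psi_p$ the multiplication by $W_p$. This is a Frobenius $ku$-module whose underlying space is the Frobenius space $K$. As in Lemma \ref{lem:universal}, an extension of the identity of $ku$ to a map of Frobenius $ku$-modules
\begin{equation}\label{eq:linear}
F(\bT_+,\Sigma ku)\simeq\bT_+\wedge ku\longrightarrow ku
\end{equation}
amounts to a path from $W_p$ to the regular representation in $\Map(BC_p,K)$, for each $p$. The homotopies defining $h$ were obtained by tensoring with $\theta_p$, so $h$ comes from the extension given by the paths $\theta_p$. Since $ku^{-1}(BC_p)=0$, any two such paths are homotopic. It therefore suffices to find one extension (\ref{eq:linear}) that is null on $\Sigma ku$.

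The cofiber sequence $\bT_+\to S^0\to S^\lambda$ maps to its restriction under $p^*$ by the $p$th power maps. Mapping it into $\Sigma ku$ gives a cofiber sequence of Frobenius $ku$-modules
\[
\Sigma ku\longrightarrow F(\bT_+,\Sigma ku)\longrightarrow F(S^\lambda,\Sigma^2ku).
\]
The first map is the inclusion of the constant loops, and the second restricts to an equivalence on the based loops. Use the Thom class of $\lambda$, with K-theoretic Euler class $1-\lambda$, to identify the last term with $ku$ with the trivial action. After adjusting by a sign, the second map is the identity on based loops. The $p$th power map $S^\lambda\to S^{\lambda^p}$ pulls back the Thom class of $\lambda^p$ to a multiple of that of $\lambda$. Restriction to the zero section shows that the factor is
\[
(1-\lambda^p)/(1-\lambda)=W_p\in ku^0(B\bT)=\Z[[1-\lambda]].
\]
So the second map is an extension of the form (\ref{eq:linear}), and it is null on $\Sigma ku$.
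\end{proof}

\subsection{Proofs of Theorems \ref{thm:complex} and \ref{thm:twofold}}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
By the proof of Theorem \ref{thm:main}, the cyclotomic local system $S^\zeta$ on $L(BX)$ is $B^{\cy}(X,Jf)$. Both maps in
\[
B^{\cy}(X,Jf)\longrightarrow B^{\cy}(\bJ)\longrightarrow\bJ
\]
are cartesian, so $S^\zeta$ is the pullback of $\bJ$ along the map of Frobenius spaces $h\circ L(Bf)$. That this map commutes with $\psi_p$ is the isomorphism $\psi_p^*\zeta\cong p^*\zeta\otimes W_p$, and the Frobenius maps are pulled back from those in Proposition \ref{prop:J}.

By Proposition \ref{prop:constant}, the restriction of $S^\zeta$ to the constant loops is pulled back from the unit object $S$ of $\CycLoc$. Its Thom spectrum is $\Sigma^\infty BX_+$ with the trivial cyclotomic structure, and it maps to $T(S^\zeta)\simeq\THH(T(f))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twofold}]
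Now $Bf$ is a loop map and $S^\zeta$ is an algebra in $\CycLoc$. The null homotopy in Proposition \ref{prop:constant} is multiplicative, so $\Sigma^\infty BX_+\to\THH(T(f))$ is a map of algebras in cyclotomic spectra. Its source is the tensor of the unit object with the group $BX$. Right multiplication therefore defines an action of $BX$ on the cyclotomic spectrum $\THH(T(f))$.

The multiplication $(X,Jf)\boxtimes(BX,S)\to(L(BX),S^\zeta)$ is cartesian, because both factors and the target are pulled back from $\bJ$, whose multiplication is cartesian. It covers the equivalence $X\times BX\to L(BX)$. On Thom spectra it gives an equivalence of right $\Sigma^\infty BX_+$-modules
\[
T(f)\wedge BX_+\xrightarrow{\ \sim\ }\THH(T(f)).
\]
Colimits of cyclotomic spectra are computed in spectra \cite[Corollary II.1.7]{NS}, so $T(f)\to\THH(T(f))_{hBX}$ is an equivalence. We write $T(f)^{\cyc}$ for this cyclotomic spectrum.

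By \cite[Section 2]{CMM}, the functor $\TC(-)/p$ preserves colimits of connective cyclotomic spectra. Hence $\TC(T(f))_{hBX}\to\TC(T(f)^{\cyc})$ is a $p$-adic equivalence. The fiber sequence in the theorem is the formula of \cite[Corollary 1.5]{NS} for the target.
\end{proof}

\begin{corollary}\label{cor:MU}
The cyclotomic spectrum $MU^{\cyc}$ underlies a commutative algebra in cyclotomic spectra, namely the $E_\infty$ ring spectrum $MU$ with the trivial $\bT$-action and the Frobenius of Proposition \ref{prop:J}.
\end{corollary}

\begin{proof}
The component $BU$ is a Frobenius subspace of $K$, and the Thom spectrum of $\bJ|_{BU}$ is the algebra in question. The map $B^{\cy}(\bJ|_{BU})\to\bJ|_{BU}$ gives a cyclotomic ring map $\THH(MU)\to MU$ that is the identity on $MU$. By construction its restriction to $\Sigma^\infty SU_+$ factors through the augmentation. It therefore induces an equivalence $\THH(MU)_{hSU}\to MU$.
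\end{proof}

\section{Calculations in topological cyclic homology}\label{sec:calc}

Fix a prime $p$, and put $E=T(f)^{\cyc}$ and $C=\TC(E)^\wedge_p$. By the proof of Theorem \ref{thm:twofold}, $C$ is the $p$-completion of $\TC(T(f))_{hBX}$. It is $(-1)$-connective \cite[Section 2]{CMM}.

\subsection{Homology}
We write $k=H\F_p$ and $H=H_*(E;\F_p)$. By the Thom isomorphism $H\cong H_*(X;\F_p)$ as rings. Assume the hypotheses of Theorem \ref{thm:homology}. Let $m$ be the $C_p$-map
\[
m\colon T(f)^{\wedge p}\xrightarrow{\ j\ }\THH(T(f))\longrightarrow E.
\]
Its underlying map is the multiplication of $T(f)$. By Proposition \ref{prop:Bcy}(iii), the Frobenius of $k\wedge E$, with the trivial cyclotomic structure on $k$, induces the composite
\[
\varphi_p\colon H\xrightarrow{\ \Delta\ }\pi_*(k\wedge T(f)^{\wedge p})^{tC_p}\xrightarrow{\ m_*\ }\pi_*(k\wedge E)^{tC_p}.
\]
Here $\Delta$ is the ring map induced by the Tate diagonal.

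Since $H$ is even, the spectral sequences for $(k\wedge E)^{h\bT}$ and $(k\wedge E)^{t\bT}$ collapse, with associated graded groups $H[t]$ and $H[t^{\pm1}]$, where $|t|=-2$. The Tate spectral sequence for $(k\wedge E)^{tC_p}$ is generated by the image of the latter as a module over $\hat H^*(C_p;\F_p)$, so it collapses too. In even degrees its associated graded is $H[t^{\pm1}]$.

The Tate spectral sequence for $(k\wedge T(f)^{\wedge p})^{tC_p}$ also collapses; compare \cite{LNR}. Indeed, $k\wedge T(f)^{\wedge p}$ is the $p$th smash power over $k$ of a sum of even suspensions of $k$. It is therefore a sum of induced modules and of suspensions of $k$ with trivial action. The nonzero bihomogeneous elements of even degree in this spectral sequence are the classes $t^iy^{\otimes p}$ with $0\neq y\in H$, and $y$ is determined by the class.

All these filtrations are complete and Hausdorff. We call the image of a nonzero class in the associated graded its \emph{leading term}.

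\begin{lemma}\label{lem:leading}
Let $x$ be a nonzero element of $H_{2n}$. If $\varphi_p(x)$ is nonzero with leading term $x\cdot t^0$, then $n=0$.
\end{lemma}

\begin{proof}
Call a homogeneous element $z$ of $H$ \emph{special} if $\Delta(z)$ is nonzero with leading term $t^0y^{\otimes p}$, where $y^p=z$. The class $\Delta(x)$ is nonzero; let $t^iy^{\otimes p}$ be its leading term. The map $m_*$ takes this to $t^iy^p$, which is nonzero since $H$ has no nilpotent elements. So $t^iy^p$ is the leading term of $\varphi_p(x)$, and $x$ is special.

Suppose that $z=y^p$ is special. Then $\Delta(y)^p=\Delta(z)$, so $\Delta(y)$ is nonzero, say with leading term $t^iw^{\otimes p}$. Its $p$th power has leading term $t^{pi}(w^p)^{\otimes p}$. Comparing with $y^{\otimes p}$, we find $i=0$ and $w^p=y$, so $y$ is special. By induction the degree of $x$ is divisible by every power of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homology}]
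Since $\TC(-)/p$ preserves colimits of connective objects, $k\wedge C\simeq\TC(k\wedge E)^\wedge_p$. Thus $H_{2n}(C;\F_p)$ and $H_{2n-1}(C;\F_p)$ are the kernel and the cokernel of
\[
\varphi_p^{h\bT}-\can\colon\pi_{2n}(k\wedge E)^{h\bT}\longrightarrow\pi_{2n}(k\wedge E)^{t\bT}.
\]
The map $\can$ is injective, and its cokernel has dimension $d_n=\sum_{i<n}\dim H_{2i}$.

The map $\varphi_p^{h\bT}$ is linear over the corresponding map for $k$. That map is induced by the $p$th power map of $B\bT$, and so takes $t$ to $pt=0$. Hence $\varphi_p^{h\bT}$ factors through $\pi_*(k\wedge E)^{h\bT}/t=H$ and has finite rank in each degree. A perturbation of finite rank does not change the index, so
\[
\dim H_{2n-1}(C;\F_p)-\dim H_{2n}(C;\F_p)=d_n.
\]

Let $\tilde x$ be a nonzero element of the kernel and $x$ its image in $H_{2n}$. If $x$ were zero, then $\can(\tilde x)=\varphi_p^{h\bT}(\tilde x)=0$, which is impossible. So the kernel injects into $H_{2n}$. Mapping the equation $\varphi_p^{h\bT}(\tilde x)=\can(\tilde x)$ to $(k\wedge E)^{tC_p}$ shows that $\varphi_p(x)$ has leading term $x\cdot t^0$, and Lemma \ref{lem:leading} gives $n=0$. In degree zero the kernel contains the image of the unit $S\to C$, which generates $H_0=\F_p$.

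The even homology of $C$ is therefore $\F_p$ in degree zero, generated by the unit. The odd homology has dimension $1$ in degree $-1$ and dimension $d_n$ in degree $2n-1$ for $n\neq0$. Finally, $d_n=\dim H_{2n-2}(X\times\C P^\infty;\F_p)$.
\end{proof}

\subsection{The spectrum $MU$}

\begin{proof}[Proof of Theorem \ref{thm:MU}]
We first find the ranks. The spectrum $C$ is $p$-complete and $(-1)$-connective, with mod $p$ homology of finite type. Its homotopy groups and its $p$-adic homology groups are thus finitely generated $\Z_p$-modules of the same ranks. The map $C\to MU^\wedge_p\to H\Z_p$ shows that the unit generates a summand $\Z_p$ of the $p$-adic homology. This accounts for all the mod $p$ homology in even degrees. A torsion summand would contribute in two consecutive degrees, so there is none. By Theorem \ref{thm:homology}, $\pi_{-1}C=\Z_p$, the group $\pi_0C$ has rank one, and for $n>0$ the groups $\pi_{2n-1}C$ and $\pi_{2n}C$ have ranks $d_n=r(n)$ and $0$.

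By Corollary \ref{cor:MU} there is a fiber sequence
\[
C\longrightarrow(MU^{h\bT})^\wedge_p\xrightarrow{\ \varphi_p^{h\bT}-\can\ }(MU^{t\bT})^\wedge_p,
\]
in which the action on $MU$ is trivial and $\varphi_p^{h\bT}$ and $\can$ are ring maps. The last two terms have torsion free homotopy groups, concentrated in even degrees. So $\pi_{2n}C$ is torsion free. It follows that $\pi_0C=\Z_p$ and that $\pi_{2n}C=0$ for $n>0$.

It remains to find the torsion in $\pi_{2n-1}C$ for $n>0$. Its subgroup of elements killed by $p^s$ is $\pi_{2n}(C/p^s)$. By the fiber sequence this group is the kernel of $\varphi_p^{h\bT}-\can$ on the degree $2n$ part of $(MU_*/p^s)[[t]]$. We claim that the kernel consists of the constant power series whose value is a primitive element of the $MU_*MU$-comodule $MU_*/p^s$.

Two ring maps from $MU$ to a commutative ring spectrum factor through the two unit maps $MU\to MU\wedge MU$. They therefore agree modulo $p^s$ on primitive elements, and so these lie in the kernel.

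Conversely, the map $C\to(MU^{h\bT})^\wedge_p$ extends over $MU\wedge C$, since its target is an $MU$-module. We obtain maps
\[
MU_{2n}/p^s\longrightarrow MU_{2n}(C/p^s)\longrightarrow(MU_*/p^s)[[t]],
\]
of which the first is induced by the unit $S\to C$. The composite is the inclusion of the constants, so the first map is injective. The cofiber of the unit has mod $p$ homology only in odd degrees. By the Atiyah--Hirzebruch spectral sequence, the same holds for its $MU/p^s$-homology. The first map is thus an isomorphism, and it identifies the even part of the comodule $MU_*(C/p^s)$ with $MU_*/p^s$. The inclusion of $\pi_{2n}(C/p^s)$ in $(MU_*/p^s)[[t]]$ factors through the Hurewicz map to $MU_{2n}(C/p^s)$, whose image is primitive. This proves the claim.

The comodule $MU_*$ has no nonzero primitive elements in positive degrees. By the long exact sequence for multiplication by $p^s$, the primitive elements of $MU_{2n}/p^s$ form the subgroup of $\Ext^{1,2n}_{MU_*MU}(MU_*,MU_*)$ killed by $p^s$. Taking $s$ large, we conclude that the torsion subgroup of $\pi_{2n-1}C$ is $A_n$.
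\end{proof}

\end{document}
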